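\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rt}{\varnothing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof for the frog model on trees]{A short proof of recurrence and transience\\ for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Johnson and Junge proved that the frog model with one frog per site is recurrent on the binary tree and transient on the $d$-ary tree for $d\geq 5$. Their proof for $d=5$ is computer assisted. We give a short, self-contained proof of the whole theorem that can be checked by hand.

For transience, we put weights on the visited vertices as well as on the frogs, and verify in three lines of arithmetic that the total is a supermartingale. This works on any tree in which every vertex has at least five children. For recurrence, we keep the original strategy of bootstrapping a Poisson bound, and reduce it to one recursive inequality and one power series estimate.
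\end{abstract}

\maketitle

\section{Introduction}

In the frog model on a rooted tree, an awake frog starts at the root~$\rt$ and a sleeping frog lies at each of the other vertices. Awake frogs perform independent simple random walks in discrete time. A sleeping frog wakes when its vertex is first visited, and then starts to walk as well. A realization is \emph{recurrent} if the root receives infinitely many visits, and \emph{transient} otherwise.

Let $\TT_d$ be the rooted tree in which every vertex has $d$ children. A single walk on $\TT_d$ drifts away from the root, but it wakes more frogs as it goes. Hoffman, Johnson and Junge \cite{HJJ17} showed that the new frogs overcome the drift when $d=2$ and fail to do so when $d\geq5$. The purpose of this paper is to prove their theorem more simply.

\subsection*{Background on the frog model}

On $\mathbb Z^d$ the model is recurrent in every dimension \cite{TW}. On trees, most recurrence proofs descend from \cite{HJJ17}. One passes to a pruned, self-similar process, derives a recursion for the number of visits to the root, and shows that any Poisson lower bound on this number can be improved. The method has been applied to Poisson numbers of frogs \cite{HJJ16,JJ} and to the tree whose levels alternate between three and two children \cite{Ros}. Shorter arguments are known for Poisson frogs of high enough density \cite[Section~3.2]{JJ} and for frogs with enough drift toward the root \cite{BFJJT}. Neither covers one simple random walk per site.

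Transience is usually proved by comparison with a branching random walk, which is then controlled by an exponential martingale as in \cite{Big}; see \cite{HJJ16,JR,MW}. A single particle type suffices for $d\geq6$. For $d=5$, the proof in \cite{HJJ17} uses $27$ types. A computer finds their offspring distributions and then computes the $1024$th power of a $27\times27$ matrix. We know of no earlier proof of this case by hand. To our knowledge the cases $d=3$ and $d=4$ remain open (see \cite{AJ}), and we do not treat them.

\subsection*{Statement and discussion of results}

We prove the main theorem of \cite{HJJ17} in full.

\begin{thm}\label{thm:main}\
\begin{enumerate}[(i)]
\item On $\TT_2$, the frog model is recurrent with probability one.
\item On $\TT_d$ with $d\geq5$, the frog model is transient with probability one.
\end{enumerate}
\end{thm}

Part (ii) is a special case of the following bound, which needs no symmetry.

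\begin{thm}\label{thm:five}
Let $T$ be a locally finite rooted tree in which every vertex has at least five children. In the frog model on $T$, the expected number of visits to the root after time~$0$ is at most $5$.
\end{thm}

This also covers the tree alternating between five and six children, which has its own six-type proof in \cite{HJJ17}, and all Galton--Watson trees with at least five children per vertex.

The main new idea is in the proof of Theorem~\ref{thm:five}. To reach $d=5$, one must use the fact that a step onto a visited vertex wakes nobody. In \cite{HJJ17} this information is carried by the particles, which is why so many types are needed. We leave it at the vertices. Each visited vertex gets a weight depending on whether none, one, or at least two of its children have been visited. Added to the usual exponential weights of the frogs, this gives a supermartingale for the frog model itself, and no comparison process is needed. The ratio $3$ in our weights is the one used in \cite{HJJ17}. That a weight based on distance from the root behaves well at the root was observed in \cite{JR}. Exponential weights with a local correction were used for the contact process on trees by Pemantle \cite{Pem}.

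For part (i), the strategy belongs to \cite{HJJ17}: non-backtracking paths, a decomposition into two subtrees, and Poisson bounds on a generating function. The simplification is in carrying it out. That paper builds a pruned model, derives an exact fixed point equation, proves two monotonicity lemmas for the resulting operator, and finishes with a three-case convexity analysis. We derive an inequality instead of an equation, so no pruned model has to be built. The inequality comes in a form that accepts upper bounds directly, so the monotonicity lemmas are not needed. A termwise comparison of two power series replaces the convexity analysis.

The two sections below are independent of each other, and they use no results from the papers cited above.

\section{Recurrence on the binary tree}\label{sec:rec}

We first define a random variable $V$ that counts frogs leaving a subtree after one ray in that subtree has been woken. Proposition~\ref{prop:recursion} bounds the generating function of $V$ in terms of itself. Lemma~\ref{lem:boot} uses this to improve any Poisson bound, which forces $V=\infty$.

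A \emph{ray} is an infinite path with no repeated vertex. We write $\TT(v)$ for the subtree of $\TT_2$ formed by $v$ and its descendants. A ray \emph{descends from $v$} if it starts at $v$ and stays in $\TT(v)$.

\subsection{Non-backtracking paths}

Attach a third branch to the root of $\TT_2$, making a $3$-regular tree. On this tree, start an independent simple random walk from each $z\in\TT_2\setminus\{\rt\}$. The walk is transient, so its range contains exactly one ray $\gamma_z$ starting at $z$. By symmetry, $\gamma_z$ is a non-backtracking random walk: its first step is uniform among three neighbors, and each later step is uniform among the two neighbors it did not just come from.

Now delete from the walk all steps along edges outside $\TT_2$. If only finitely many steps remain, they end at $\rt$, and we append an independent simple random walk on $\TT_2$ started there. By the strong Markov property, the result is a simple random walk on $\TT_2$. Let the frog at $z$ follow this walk once it wakes, and give the initial frog an independent walk. This constructs the frog model in such a way that
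\begin{equation}\label{eq:cover}
\text{if the frog at $z\neq\rt$ wakes, then it visits every vertex of $\gamma_z\cap\TT_2$.}
\end{equation}

Let $v\neq\rt$, and let $\xi$ be a ray descending from $v$. Define $A(v,\xi)$ as the smallest subset of $\TT(v)$ that contains $\xi$ and contains $\gamma_z\cap\TT(v)$ for each of its elements $z$. (Viewing the woken frogs as an oriented percolation cluster like this is standard; see \cite{AMP}.) Put
\[
V(v,\xi)=\#\{z\in A(v,\xi)\colon \gamma_z\text{ leaves }\TT(v)\}.
\]
A ray that leaves $\TT(v)$ never comes back. Hence $A(v,\xi)$ and $V(v,\xi)$ are determined by the paths $\gamma_z$, $z\in\TT(v)$, each run only until it reaches the parent of $v$. Any two pairs $(\TT(v),\xi)$ are isomorphic, so the law of $V(v,\xi)$ is the same for all deterministic choices of $v$ and $\xi$. Let $V$ have this law, and set
\[
f(x)=\E x^V,\qquad 0\leq x<1,
\]
with the conventions $x^\infty=0$ and $0^0=1$.

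\subsection{A recursive inequality}

\begin{prop}\label{prop:recursion}
If $0\leq x<1$ and $f\bigl(\frac{1+x}2\bigr)\leq a\leq1$, then
\[
f(x)\leq\frac{2+x}{3}\,a^2+\frac{1+x}{3}\,(1-a)\,f\Bigl(\frac x2\Bigr).
\]
\end{prop}

\begin{proof}
Fix a vertex $w$ with parent $p$, and a ray $\xi$ descending from $w$. Let $v$ be the child of $w$ on $\xi$, let $u$ be the other child, and let $\xi'$ be the part of $\xi$ from $v$ onward. By the minimality of $A(v,\xi')$, the set $Q=\{w\}\cup A(v,\xi')$ is contained in $A(w,\xi)$. Among the paths $\gamma_z$ with $z\in Q$, let $J$ be the number that visit $p$, and let $B$ be the event that none visits $u$.

The path $\gamma_w$ steps to $p$, $u$ or $v$ with probability $1/3$ each, independently of the other paths. Exactly $V(v,\xi')$ of the others reach $w$. Given this number, they continue independently to $p$ or to $u$ with probability $1/2$ each. Therefore
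\begin{equation}\label{eq:J}
\E x^J=\frac{2+x}{3}\,f\Bigl(\frac{1+x}2\Bigr),
\qquad
\E[x^J;B]=\frac{1+x}{3}\,f\Bigl(\frac x2\Bigr).
\end{equation}

On $B^c$, take the first $z\in Q$, in a fixed enumeration of the vertices, for which $\gamma_z$ visits~$u$. From $u$ onward this path is a ray $\eta$ descending from $u$. Since $\eta\subseteq A(w,\xi)$, minimality gives $A(u,\eta)\subseteq A(w,\xi)$. Let $J'$ be the number of paths started in $A(u,\eta)$ that visit~$p$. Then $V(w,\xi)\geq J+J'$ on $B^c$, while $V(w,\xi)\geq J$ on $B$.

Condition on the paths started in $\{w\}\cup\TT(v)$. They determine $J$, $B$ and $\eta$, and they are independent of the paths started in $\TT(u)$. So on $B^c$ the conditional law of $V(u,\eta)$ is that of $V$, and each path it counts goes on from $w$ to $p$ independently with probability $1/2$. The conditional expectation of $x^{J'}$ is thus $f\bigl(\frac{1+x}2\bigr)\leq a$. It follows that
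\[
f(x)\leq\E[x^J;B]+a\,\E[x^J;B^c]=a\,\E x^J+(1-a)\,\E[x^J;B].
\]
Substituting \eqref{eq:J} and using $f\bigl(\frac{1+x}2\bigr)\leq a$ once more finishes the proof.
\end{proof}

\subsection{Proof of recurrence}

Call $b\geq0$ \emph{admissible} if $f(x)\leq e^{-2b(1-x)}$ for all $x\in[0,1)$. The right side is the generating function of the Poisson law with mean $2b$.

\begin{lemma}\label{lem:boot}
If $b$ is admissible, then so is $b+e^{-b}/12$.
\end{lemma}

\begin{proof}
Fix $x\in[0,1)$ and let $a=e^{-b(1-x)}$. Admissibility gives $f\bigl(\frac{1+x}2\bigr)\leq a$ and $f\bigl(\frac x2\bigr)\leq ae^{-b}$. By Proposition~\ref{prop:recursion},
\begin{equation}\label{eq:boot}
f(x)\leq \frac{a^2}{3}\Bigl[2+x+e^{-b}(1+x)\bigl(e^{b(1-x)}-1\bigr)\Bigr].
\end{equation}
Expand the inner exponential, keep the first two terms as they are, and use $(1+x)(1-x)^{k-1}\leq1$ for $k\geq3$:
\[
\frac{(1+x)\bigl(e^{b(1-x)}-1\bigr)}{1-x}
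=\sum_{k\geq1}(1+x)(1-x)^{k-1}\frac{b^k}{k!}
\leq e^b-1+bx-\frac{(bx)^2}{2}
\leq e^b-\frac12.
\]
The bracket in \eqref{eq:boot} is therefore at most $3-\frac12e^{-b}(1-x)$, and so
\[
f(x)\leq a^2\Bigl(1-\frac{e^{-b}}6(1-x)\Bigr)
\leq\exp\Bigl(-\Bigl(2b+\frac{e^{-b}}{6}\Bigr)(1-x)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The set of admissible numbers is closed and contains $0$. By Lemma~\ref{lem:boot} it has no largest element, so it is unbounded. Hence $f(1/2)=0$, that is, $V=\infty$ almost surely.

The walk of the initial frog is transient, so it covers a ray $\xi$ descending from a child $w$ of the root. The pair $(w,\xi)$ is independent of the paths $\gamma_z$, and thus $V(w,\xi)=\infty$ almost surely. By \eqref{eq:cover}, every frog in $A(w,\xi)$ wakes, and each of the infinitely many counted by $V(w,\xi)$ visits the root.
\end{proof}

\section{Transience when $d\geq5$}\label{sec:trans}

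Write $|v|$ for the distance from $v$ to the root. As a first attempt, give an awake frog at $v$ the weight $9\cdot3^{-|v|}$. In units of $3^{-|v|}$, a step by this frog changes the total weight by $+18$ if it goes to the parent, by $-6$ if it goes to a visited child, and by $-3$ if it goes to an unvisited child and wakes the frog there. When $v$ has five children, of which $m$ have been visited, these changes sum to $3-3m$. The only bad case is $m=0$, and there is room to spare when $m\geq2$. We even this out by storing some weight at each newly visited vertex and removing it as the first two children are visited.

\subsection{The weight function}

Let $T$ be as in Theorem~\ref{thm:five}. Only finitely many frogs move in each time step, so we may carry out their moves one at a time in a fixed order. A vertex counts as visited, and its frog as awake, as soon as some frog lands there, although the new frog first moves in the next time step. This bookkeeping does not alter any frog's path. The root counts as visited from the start.

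Assign weights as follows.
\begin{itemize}
\item An awake frog currently at $v$ has weight $9\cdot3^{-|v|}$.
\item A visited vertex $v$ with exactly $m$ visited children has weight $c_m3^{-|v|}$, where
\[
c_0=3,\qquad c_1=1,\qquad c_m=0\quad\text{for }m\geq2.
\]
\end{itemize}
Let $W_n\geq0$ be the total weight after $n$ moves, so that $W_0=9+3=12$. Let $\mathcal F_n$ be generated by the first $n$ moves. The frog that makes move $n+1$ is determined by $\mathcal F_n$, and given $\mathcal F_n$ it steps to a uniformly random neighbor.

\begin{lemma}\label{lem:drift}
We have $\E[W_{n+1}\mid\mathcal F_n]\leq W_n$. If move $n+1$ starts at the root, then $W_{n+1}\leq W_n-2$.
\end{lemma}

\begin{proof}
Suppose the move starts at a vertex $v$ with $k\geq5$ children, of which $m$ have been visited. We measure changes of weight in units of $3^{-|v|}$. The visited vertices form a connected set containing the root. So the parent of $v$, if there is one, has been visited, and an unvisited child of $v$ has no visited children.

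A step to the parent changes the weight by $27-9=18$, and a step to a visited child changes it by $3-9=-6$. A step to an unvisited child replaces a frog of weight $9$ by two frogs of weight $3$, creates a vertex weight $c_0/3=1$, and replaces $c_m$ by $c_{m+1}$ at $v$. The resulting change is $-2-(c_m-c_{m+1})$, which equals $-4$ if $m=0$, $-3$ if $m=1$, and $-2$ if $m\geq2$.

Every step to a child thus lowers the weight by at least $2$ units, which proves both claims when $v=\rt$. For $v\neq\rt$, the sum of the changes over all $k+1$ neighbors is
\[
\begin{array}{ll}
18-4k\leq-2&\text{if }m=0,\\[3pt]
18-6-3(k-1)=15-3k\leq0&\text{if }m=1,\\[3pt]
18-6m-2(k-m)\leq10-2k\leq0&\text{if }m\geq2.
\end{array}
\]
The neighbors are equally likely, so the expected change is at most zero.
\end{proof}

\subsection{Proof of transience}

\begin{proof}[Proof of Theorem~\ref{thm:five} and Theorem~\ref{thm:main}\,(ii)]
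Let $R_n$ be the number of moves, among the first $n$, that start at the root. By Lemma~\ref{lem:drift}, $W_n+2R_n$ is a supermartingale. Since $W_n\geq0$, we get $2\,\E R_n\leq W_0=12$. By monotone convergence, the expected total number of moves from the root is at most $6$. One of these is the first move of the initial frog, and every visit to the root after time~$0$ is followed by another. The expected number of such visits is therefore at most $5$. In particular, their number is almost surely finite.
\end{proof}

\begin{remark}
With $k=4$ and $m=1$, the sum in the proof of Lemma~\ref{lem:drift} equals $3$. These weights therefore do not settle the conjecture of \cite{HJJ17} that the frog model on $\TT_4$ is transient.
\end{remark}

\end{document}
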